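# A short proof of Poisson convergence between the REM and the branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kistler and Schmidt proved that the extremal process of a Gaussian tree with $N^\alpha$ levels is asymptotically Poisson for every $\alpha\in[0,1)$. We give a short, elementary proof. Shifting two Gaussian coordinates gives the required ballot estimate, a single tail bound controls all correlations, and the Poisson limit follows from $(1-\lambda/b)^b\to e^{-\lambda}$.

## 1. The theorem

Let $n,m$ be positive integers, and put $N=nm$ and $b=2^m$. Give the edges of the rooted $b$-ary tree of depth $n$ independent $\mathcal N(0,m)$ weights. For each of the $2^N$ leaves $\sigma$, let $S_k^\sigma$ be the sum of the first $k$ weights on the path from the root to $\sigma$, and let $X_\sigma=S_n^\sigma$. Set
$$
\beta=\sqrt{2\log 2}>1,\qquad a_N=\beta N-\frac1\beta\log\big(n\sqrt N\big),\qquad \mu(dx)=\frac{e^{-\beta x}}{\sqrt{2\pi}}\,dx,
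$$
and write $\mu(g)=\int g\,d\mu$.

**Theorem.** *Let $N\to\infty$ with $m/(\log N)^4\to\infty$. For every Borel function $g:\mathbb R\to[0,1]$ that vanishes on some half-line $(-\infty,c)$,*
$$
\mathbb E\prod_\sigma\big(1-g(X_\sigma-a_N)\big)\longrightarrow e^{-\mu(g)}. \tag{1}
$$
*In particular, $\sum_\sigma\delta_{X_\sigma-a_N}$ converges weakly to the Poisson point process of intensity $\mu$.*

The last assertion follows by taking $g=1-e^{-f}$. We use here the standard criterion that point processes $\Xi_N$ converge weakly to this Poisson process if and only if $\mathbb E e^{-\Xi_N(f)}\to e^{-\mu(1-e^{-f})}$ for all continuous, compactly supported $f\ge0$ [5, Chapter 3]. Taking $g=\mathbf 1_{(x,\infty)}$ also gives the Gumbel limit of the maximum.

For $n=N^\alpha$ and $m=N^{1-\alpha}$ with $0\le\alpha<1$, the hypothesis holds and $a_N=\beta N-\frac{1+2\alpha}{2\beta}\log N$. The theorem therefore contains the main theorem of [1] in full.

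## 2. Previous work and what is new

The case $\alpha=0$ is Derrida's random energy model and is classical. The proof of Kistler and Schmidt [1] for $\alpha<1$ uses a comparison of barriers, a perturbed ballot estimate proved by induction, a two-leaf Gaussian integral, the Chen–Stein bound, and Kallenberg's criterion. Belloum [2] later treated more general numbers of levels, offspring laws and displacements. As I recall it, that proof uses many-to-one methods and random walk estimates under barriers.

These are the proofs I know. I had no access to the literature other than [1], so the other attributions are from memory. I claim no novelty for the range of parameters.

The contribution is the proof, which removes the three technical parts of [1].

1. **The ballot induction is replaced by one inequality.** Raising the first increment of a walk and lowering the last moves all its interior points by the same amount. The cost of this shift does not depend on the length of the walk, and Hölder's inequality gives the estimate.
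2. **No two-leaf integral is needed.** An extremal path that rises well above its chord has a steep initial segment. One that stays well below its chord has steep final segments. Thus the same one-line bound excludes high paths and related pairs of low paths.
3. **No Poisson approximation theorem is needed.** The product in (1) factorises over the subtrees of the root.

Restricting paths before taking moments is an idea of Bramson [3], and lowering the barrier to suppress pairs is used in [1]. The cyclic-shift argument is classical (Sparre Andersen; Spitzer [4]) and also appears in [1]. Combining a Gaussian shift with Hölder's inequality is a standard device. All of these steps are carried out in full below.

## 3. A lemma about one path

Put $L=2\log N$. Define the height of a path above its chord by
$$
H_\sigma=\max_{0<k<n}\Big(S_k^\sigma-\frac kn X_\sigma\Big),\qquad p(t)=\mathbb P(H_\sigma\le t),
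$$
with $\max\emptyset=-\infty$. The Gaussian variables inside the maximum are uncorrelated with $X_\sigma$, so $H_\sigma$ is independent of $X_\sigma$.

**Lemma.** $\;n\,p(\pm2L)\to1$.

*Proof.* If $n=1$ then $p\equiv1$, so assume $n\ge2$. Write the weights along the path as $\sqrt m\,Z$, with $Z$ standard Gaussian in $\mathbb R^n$, and regard $H_\sigma$ as a function $H(Z)$.

The values $B_k=S_k^\sigma-\frac knX_\sigma$, $0\le k<n$, are almost surely distinct. Rotating the coordinates of $Z$ by $j$ places preserves its law and replaces $B_k$ by $B_{j+k}-B_j$, with indices modulo $n$. Each of the $n$ values is therefore equally likely to be the largest. Since $B_0=0$, this gives $p(0)=1/n$.

Now let $|s-t|=2L$, and put
$$
h=\frac{s-t}{\sqrt m}\,(1,0,\dots,0,-1),\qquad \delta=|h|=2L\sqrt{2/m}.
$$
By hypothesis $\delta\log N\to0$, so we may assume $\delta<1$. Since $H(Z+h)=H(Z)+s-t$, shifting the Gaussian density and applying Hölder's inequality gives
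$$
p(t)=\mathbb E\big[\mathbf 1_{\{H(Z)\le s\}}\,e^{h\cdot Z-\delta^2/2}\big]
\le p(s)^{1-\delta}\big(\mathbb E\,e^{h\cdot Z/\delta}\big)^{\delta}
=p(s)^{1-\delta}e^{\delta/2}.
$$
Use this with $(s,t)=(0,\pm2L)$ and with $(s,t)=(\pm2L,0)$. Writing $K=n^\delta e^{\delta/2}$, we obtain
$$
K^{-1/(1-\delta)}\le n\,p(\pm2L)\le K.
$$
Finally $K\to1$, because $\delta\log N\to0$. ∎

## 4. Proof of the theorem

Write $g_\sigma=g(X_\sigma-a_N)$.

### Step 1. The mean

Let $r=\beta N-a_N$, so that $e^{\beta r}=n\sqrt N$ and $0\le r\le\frac32\log N$. Expanding the square and using dominated convergence,
$$
\frac{2^N}{n}\,\mathbb E g_\sigma
=\frac{2^N}{n}\int g(x)\,\frac{e^{-(\beta N+x-r)^2/(2N)}}{\sqrt{2\pi N}}\,dx
=\int g(x)\,e^{-(x-r)^2/(2N)}\,\mu(dx)\longrightarrow\mu(g).
$$
By the Lemma and the independence of $H_\sigma$ and $X_\sigma$, we have for either sign
$$
\mathbb E\sum_\sigma g_\sigma\mathbf 1_{\{H_\sigma\le\pm2L\}}\longrightarrow\mu(g). \tag{2}
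$$

### Step 2. Steep paths

Call a path of $j\ge1$ edges, directed away from the root, *steep* if its total weight is at least $\beta mj+L$. The expected number of steep paths with a given starting vertex and a given length $j$ is at most
$$
2^{mj}\,e^{-(\beta mj+L)^2/(2mj)}\le e^{-\beta L}\le N^{-2}. \tag{3}
$$

For large $N$, the condition $g_\sigma>0$ forces $X_\sigma\ge a_N+c\ge\beta N-L$. For such a leaf we have two implications.

**(a)** If $H_\sigma>2L$, then some initial segment of its path is steep. Indeed, for some $0<k<n$,
$$S_k^\sigma>\tfrac knX_\sigma+2L\ge\beta mk+L.$$

**(b)** If $H_\sigma\le-2L$, then every proper final segment of its path is steep. Indeed, for all $0<k<n$,
$$X_\sigma-S_k^\sigma\ge\big(1-\tfrac kn\big)X_\sigma+2L\ge\beta m(n-k)+L.$$

### Step 3. Only low paths matter

Put $Y_\sigma=g_\sigma\mathbf 1_{\{H_\sigma\le-2L\}}$. By (a) and (3), the probability that some leaf has both $g_\sigma>0$ and $H_\sigma>2L$ is at most $nN^{-2}\le1/N$. Since $|\prod u_i-\prod v_i|\le\sum|u_i-v_i|$ for numbers in $[0,1]$,
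$$
\mathbb E\Big|\prod_\sigma(1-g_\sigma)-\prod_\sigma(1-Y_\sigma)\Big|
\le\frac1N+\mathbb E\sum_\sigma g_\sigma\mathbf 1_{\{-2L<H_\sigma\le2L\}}\longrightarrow0. \tag{4}
$$
The convergence follows by subtracting the two cases of (2).

### Step 4. Factorisation at the root

Let $T$ be the set of leaves in the subtree of one fixed child of the root. By symmetry and (2),
$$
q:=\mathbb E\sum_{\sigma\in T}Y_\sigma=\frac{\mu(g)+o(1)}b.
$$

Fix $\sigma\in T$. The path to any other $\tau\in T$ leaves the path to $\sigma$ at some depth $0<k<n$. Let $R_\sigma$ count those $\tau$ whose remaining $n-k$ edges form a steep path. These edges do not lie on the path to $\sigma$, so $R_\sigma$ is independent of $Y_\sigma$. Summing (3) over $k$ gives $\mathbb ER_\sigma\le1/N$, and (b) gives $\sum_{\tau\in T\setminus\{\sigma\}}Y_\tau\le R_\sigma$. Therefore
$$
\mathbb E\sum_{\substack{\sigma,\tau\in T\\ \sigma\ne\tau}}Y_\sigma Y_\tau\le\sum_{\sigma\in T}\mathbb EY_\sigma\,\mathbb ER_\sigma\le\frac qN.
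$$

The Bonferroni inequalities $1-\sum y_i\le\prod(1-y_i)\le1-\sum y_i+\sum_{i<j}y_iy_j$, valid for $y_i\in[0,1]$, now give
$$
1-q\le\mathbb E\prod_{\sigma\in T}(1-Y_\sigma)\le1-q+\frac qN.
$$

The $b$ subtrees, each taken with its edge to the root, are independent and identically distributed. Since $b\to\infty$,
$$
\mathbb E\prod_\sigma(1-Y_\sigma)=\Big(1-\frac{\mu(g)+o(1)}b\Big)^{b}\longrightarrow e^{-\mu(g)}.
$$
Together with (4), this proves (1). ∎

## References

[1] N. Kistler and M. A. Schmidt, *From Derrida's random energy model to branching random walks: from 1 to 3*, Electron. Commun. Probab. 20 (2015).

[2] M. A. Belloum, *A generalized model interpolating between the random energy model and the branching random walk*, available on arXiv.

[3] M. Bramson, *Maximal displacement of branching Brownian motion*, Comm. Pure Appl. Math. 31 (1978).

[4] F. Spitzer, *A combinatorial lemma and its application to probability theory*, Trans. Amer. Math. Soc. 82 (1956).

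[5] S. I. Resnick, *Extreme Values, Regular Variation, and Point Processes*, Springer, 1987.
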